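\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\re}{Re}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}
\numberwithin{equation}{section}

\title[The quaternionic Monge-Amp\`ere measure on the Heisenberg group]
{\bf A short construction of the quaternionic Monge-Amp\`ere measure on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of W.~Wang's theorem that a continuous plurisubharmonic function on the $(4n+1)$-dimensional Heisenberg group has a quaternionic Monge-Amp\`ere measure. Two commutator relations show that the cofactor matrix of the horizontal quaternionic Hessian is divergence free. The difference of two Monge-Amp\`ere densities is therefore a linear expression in divergence form. Integrating by parts once gives the Chern-Levine-Nirenberg estimate and the minimum principle, and integrating by parts twice gives the convergence of the measures. No exterior forms, positive currents or mixed determinants are needed.
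\end{abstract}
\maketitle

\section{Introduction}

Monge-Amp\`ere measures of nonsmooth functions on the Heisenberg group were first studied for horizontally convex functions, by Guti\'errez and Montanari \cite{GM} in dimension $3$ and by Trudinger and Zhang \cite{TZ} in all dimensions. In that theory the determinant must be corrected by terms containing the vertical derivative. On the flat space $\mathbb H^n$, Alesker \cite{Al} constructed the quaternionic Monge-Amp\`ere measure of a continuous plurisubharmonic function, in analogy with the complex theory \cite{CLN} \cite{BT}. Wang \cite{W} discovered that this construction carries over to the Heisenberg group with no correction to the determinant. The purpose of this note is to give a simpler proof of his theorem.

Identify $\mathbb R^{4n}$ with the space $\mathbb H^n$ of quaternionic columns. The \emph{Heisenberg group} $\mathscr H$ is $\mathbb H^n\times\mathbb R$ with the product
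\begin{equation}\label{eq:group}
(x,t)(y,s)=\Big(x+y,\ t+s+2\sum_{l=1}^{2n}(x_{2l-1}y_{2l}-x_{2l}y_{2l-1})\Big),
\end{equation}
and its horizontal left invariant vector fields are
\[
X_{2l-1}=\partial_{x_{2l-1}}-2x_{2l}\partial_t,\qquad X_{2l}=\partial_{x_{2l}}+2x_{2l-1}\partial_t,\qquad l=1,\dots,2n.
\]
Each $q\in\mathbb H^n$ determines a subgroup $\mathscr H_q=q\mathbb H\times\mathbb R$. The left cosets of those $\mathscr H_q$ that are nonabelian are the \emph{quaternionic Heisenberg lines}. Following \cite{W}, we call an upper semicontinuous, locally integrable function \emph{plurisubharmonic} (PSH) if it is subharmonic on every such line, with respect to the SubLaplacian of the line (see Subsection 2.3). For $l=0,\dots,n-1$ let
\[
\overline{Q_l}=X_{4l+1}+\bi X_{4l+2}+\bj X_{4l+3}+\bk X_{4l+4},
\]
and let $Q_l$ be its conjugate. The \emph{horizontal quaternionic Hessian} of a real $C^2$ function $u$ is the hyperhermitian matrix
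\[
H(u):=\big(\overline{Q_l}Q_mu+8\delta_{lm}\bi\,\partial_tu\big),
\]
and the \emph{quaternionic Monge-Amp\`ere operator} is its Moore determinant $\det H(u)$. We write $dV$ for Lebesgue measure.

\begin{thm}\label{thm:main} {\rm (Theorem 1.1 in \cite{W})}
Let $\Omega\subset\mathscr H$ be open, and let $u_j\in C^2(\Omega)$ be PSH functions that converge locally uniformly to $u$. Then $u$ is continuous and PSH. The measures $\det H(u_j)\,dV$ have uniformly bounded mass on every compact subset of $\Omega$, and they converge weakly to a nonnegative Radon measure $\mu_u$. The limit is the same for all such sequences converging to $u$.
\end{thm}

The proof in \cite{W} builds an analogue of the $\partial\overline\partial$-calculus. It introduces anticommuting operators $d_0,d_1$ on $\wedge^*\mathbb C^{2n}$-valued functions, and identifies $(d_0d_1u)^n$ with $n!\det H(u)$ by means of the linear algebra in \cite{Walg}. It then develops the cones of positive and strongly positive forms, and estimates mixed products of forms by induction on the number of factors. The later extension to groups of right type \cite{W2} takes the same route, and we know of no other proof. We replace all of these steps by one identity. For a positive definite hyperhermitian matrix $M$, put $\cof M:=(\det M)M^{-1}$.

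\begin{prop}\label{prop:div}
Let $u$ be smooth with $H(u)>0$, and let $A=\cof H(u)$. Then
\[
\sum_{l=0}^{n-1}Q_lA_{lm}=0,\qquad m=0,\dots,n-1.
\]
\end{prop}

The proof freezes $H(u)^{-1}$ at a point. This reduces the statement to a \emph{linear} identity, which follows from two commutators. Proposition \ref{prop:div} implies that $\det H(v)-\det H(u)$ is obtained by applying to $v-u$ a linear operator in divergence form with nonnegative coefficient matrix. Testing against $(v-u)_+$ bounds the mass, and testing against a fixed function gives the convergence. The first test function is continuous, so the resulting inequality survives weak limits. This yields Wang's minimum principle too, without the boundary integrals and the use of Sard's theorem in \cite{W}.

\begin{thm}\label{thm:min} {\rm (The minimum principle, Theorem 1.3 in \cite{W})}
Let $\Omega\subset\mathscr H$ be a bounded open set, and let $u,v\in C(\overline\Omega)$ be PSH in $\Omega$. If $\mu_u\le\mu_v$, then $u-v$ attains its minimum over $\overline\Omega$ on $\partial\Omega$.
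\end{thm}

Several of the ideas have earlier sources. Divergence free cofactors are classical for real Hessians (cf. \cite{Re}). Their use for Hessian measures, and the bound on the mass by comparison with a barrier, appear in Trudinger and Wang \cite{TW}, and on the Heisenberg group in \cite{GM} \cite{TZ}. Inequality \eqref{eq:mono} below is an integrated form of the comparison principle of Bedford and Taylor, and moving derivatives onto a test function goes back to \cite{CLN}. On flat quaternionic space Proposition \ref{prop:div} is known; see \cite[Section 2]{XW}, where the Moore determinant is also differentiated through the real determinant, as it is here. A matrix divergence condition takes the place of forms in the octonionic plane as well (cf. \cite{W3}). Finally, Proposition \ref{prop:div} is the matrix counterpart of the closedness of $(d_0d_1u)^{n-1}$ in \cite{W}. Our contribution is its direct proof for noncommuting vector fields, and the short passage from it to the two theorems.

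Section 2 fixes the notation and proves the elementary properties of PSH functions that we need. These properties are also in \cite{W}, but no result of that paper is assumed. We quote only two background facts: the description of the Moore determinant by eigenvalues, and the distributional characterization of subharmonic functions. Section 3 contains the proof of Proposition \ref{prop:div} and two integral inequalities. In Section 4 we deduce the Chern-Levine-Nirenberg estimate and Theorems \ref{thm:main} and \ref{thm:min}.

\section{Plurisubharmonic functions on the Heisenberg group}

\subsection{Hyperhermitian matrices}
Let $*$ denote the conjugate transpose, and let $e_1,\dots,e_{4n}$ be the standard real basis of $\mathbb H^n$. It is orthonormal for $x\cdot y=\re(x^*y)$. Write $\bi_1,\dots,\bi_4$ for $1,\bi,\bj,\bk$. Since $\sum_j\overline{\bi_j}\,p\,\bi_j=4\re p$ for $p\in\mathbb H$, we have
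\begin{equation}\label{eq:sums}
\sum_ae_ae_a^*=4I,\qquad \sum_ae_a^*Ne_a=4\re\tr N
\end{equation}
for every quaternionic $n\times n$ matrix $N$. The real matrix of the map $x\mapsto Nx$ is $N^{\mathbb R}=(N^{ab})$, where $N^{ab}:=\re(e_a^*Ne_b)$. By \eqref{eq:sums}, its trace is $4\re\tr N$.

A hyperhermitian matrix $M=M^*$ is unitarily equivalent to a real diagonal matrix, and its Moore determinant is the product of the diagonal entries \cite[Section 1.1]{Al}. Thus $M^{\mathbb R}$ is symmetric and has the same eigenvalues, each repeated four times. In particular $\det M=(\det M^{\mathbb R})^{1/4}$ for $M\ge0$. Looking at eigenvalues, we get
\begin{equation}\label{eq:det}
0\le\det M\le\det M',\qquad \det(M+\varepsilon I)\ge\det M+\varepsilon^n
\end{equation}
for $0\le M\le M'$ and $\varepsilon>0$, and
\begin{equation}\label{eq:cof}
0<\cof M\le\det(M+I)\,I\qquad\text{for } M>0.
\end{equation}
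For $M>0$ and hyperhermitian $N$, Jacobi's formula for $\det M^{\mathbb R}$ gives
\begin{equation}\label{eq:jacobi}
\frac d{ds}\Big|_{s=0}\det(M+sN)=\det M\,\re\tr(M^{-1}N).
\end{equation}

\subsection{The horizontal quaternionic Hessian}
The sum in \eqref{eq:group} equals $(\bi x)\cdot y$, and $[X_a,X_b]=4\big((\bi e_a)\cdot e_b\big)\partial_t$. Collect the operators $\overline{Q_l}$ in a column and the operators $Q_l$ in a row:
\[
\overline Q=\sum_ae_aX_a,\qquad Q=\sum_ae_a^*X_a .
\]
The $X_a$ are real operators, so they commute with quaternionic constants. The bracket relations become
\begin{equation}\label{eq:bracket}
[X_a,\overline Q]=4\bi e_a\partial_t,\qquad [X_a,Q]=-4e_a^*\bi\,\partial_t .
\end{equation}
By \eqref{eq:bracket} and \eqref{eq:sums}, $\sum_{a,b}e_ae_b^*[X_a,X_b]=\sum_ae_a[X_a,Q]=-16\bi I\partial_t$. Hence
\begin{equation}\label{eq:H}
H(u)=\overline QQu+8\bi\,\partial_tu\,I=\frac12\sum_{a,b}e_ae_b^*\,(X_aX_b+X_bX_a)u ,
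\end{equation}
which is visibly hyperhermitian. It follows that for any hyperhermitian $C$,
\begin{equation}\label{eq:L}
\re\tr\big(CH(u)\big)=L_Cu,\qquad\text{where}\quad L_C:=\sum_{a,b}C^{ab}X_aX_b .
\end{equation}
Throughout, $\rho(x,t):=|x|^2/8$. By \eqref{eq:H} and \eqref{eq:sums}, $H(\rho)=I$.

\subsection{Plurisubharmonic functions}
For $y\in\mathbb H^n$ let $X_y=\sum_ay_aX_a$, so that $X_yu(\xi)$ is the derivative of $s\mapsto u(\xi(sy,0))$ at $0$. The group $\mathscr H_q$ is nonabelian exactly when $q^*\bi q\neq0$, which holds for a dense set of $q$. It is then a Carnot group. The four fields $X_{q\bi_j}$ are tangent to its left cosets, and the SubLaplacian of each of these lines is
\[
\triangle_q=\sum_{j=1}^4X_{q\bi_j}^2 .
\]
Subharmonicity is defined by the sub-mean value inequality of \cite{BL}. We use it only through the following case of \cite[Theorem 4.3]{BL}: \emph{a continuous real function on an open subset of a Carnot group is subharmonic if and only if its SubLaplacian is nonnegative in the sense of distributions.}

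\begin{prop}\label{prop:psh}
(1) A function $u\in C^2(\Omega)$ is PSH if and only if $H(u)\ge0$. This holds in particular if $u$ is convex in the Euclidean sense.

(2) Locally uniform limits of continuous PSH functions are PSH.

(3) On any open set $U\Subset\Omega$, a continuous PSH function on $\Omega$ is a uniform limit of smooth PSH functions.
\end{prop}

\begin{proof}
(1) We have $qq^*y=\sum_j\big((q\bi_j)\cdot y\big)\,q\bi_j$ for all $y$, so $L_{qq^*}=\triangle_q$. By \eqref{eq:L}, $\triangle_qu=q^*H(u)q$. Thus $u$ is PSH if and only if $q^*H(u)q\ge0$ for a dense set of $q$, and hence for all $q$. If $u$ is convex, then $X_y^2u\ge0$ for all $y$, because $s\mapsto\xi(sy,0)$ is an affine map.

(2) On each line, the distributional inequality $\triangle_qu\ge0$ is preserved by locally uniform convergence.

(3) Let $\chi_\varepsilon\ge0$ be smooth, with integral $1$ and support shrinking to the origin. The functions
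\[
u_\varepsilon(\xi)=\int\chi_\varepsilon(\zeta)u(\zeta^{-1}\xi)\,dV(\zeta)=\int\chi_\varepsilon(\xi\zeta^{-1})u(\zeta)\,dV(\zeta)
\]
are smooth on $U$ for small $\varepsilon$, and converge to $u$ uniformly there. Left translations permute the lines and preserve $\triangle_q$. So each function $\xi\mapsto u(\zeta^{-1}\xi)$ satisfies the distributional inequality on every line, and so does the average $u_\varepsilon$.
\end{proof}

Part (3) is not needed for Theorem \ref{thm:main}.

\section{The divergence structure of the quaternionic Monge-Amp\`ere operator}

\subsection{The cofactor matrix}
On flat space $QC\overline Q$ is a real operator and commutes with $Q$. On $\mathscr H$ it is still real, and its commutator with $Q$ is cancelled exactly by the term $8\bi\,\partial_tu$ in the Hessian.

\begin{lem}\label{lem:linear}
For a constant hyperhermitian matrix $C$ and a smooth real function $u$,
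\[
Q\big(CH(u)\big)=Q(L_Cu).
\]
\end{lem}

\begin{proof}
Split $X_aX_b$ into its symmetric and antisymmetric parts. By \eqref{eq:bracket} and \eqref{eq:sums},
\[
QC\overline Q=L_C+\frac12\sum_ae_a^*C[X_a,\overline Q]=L_C+2\sum_ae_a^*C\bi e_a\,\partial_t=L_C+8\re\tr(C\bi)\,\partial_t=L_C ,
\]
since the diagonal entries of $C$ are real. Next, $C^{ab}=C^{ba}$ and $\sum_bC^{ab}e_b^*=(Ce_a)^*=e_a^*C$. So \eqref{eq:bracket} gives
\[
[L_C,Q]=-8\sum_{a,b}C^{ab}e_b^*\bi\,X_a\partial_t=-8\,QC\bi\,\partial_t .
\]
Therefore
\[
Q\big(CH(u)\big)=(QC\overline Q)Qu+8\,QC\bi\,\partial_tu=L_CQu-[L_C,Q]u=QL_Cu. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:div}]
Write $H=H(u)$. Fix a point $\xi$, and let $C$ be the constant matrix $H(\xi)^{-1}$. At $\xi$ we have $X_a(H^{-1})=-C(X_aH)C$, and $X_a\det H=(\det H)X_aL_Cu$ by \eqref{eq:jacobi} and \eqref{eq:L}. Hence, at $\xi$,
\[
QA=\sum_ae_a^*X_a\big((\det H)H^{-1}\big)=\det H\,\big(Q(L_Cu)-Q(CH)\big)\,C=0
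\]
by Lemma \ref{lem:linear}.
\end{proof}

Multiplying $QA=0$ on the right by $e_b$ and taking the real part, we obtain
\begin{equation}\label{eq:div}
\sum_aX_aA^{ab}=0,\qquad b=1,\dots,4n.
\end{equation}

\subsection{Two integral inequalities}
We write $f_+=\max\{f,0\}$.

\begin{prop}\label{prop:ineq}
Let $u,v\in C^2(\Omega)$ be PSH, and let $U\Subset\Omega$ be open.

(1) If $v<u$ on $\partial U$, then
\begin{equation}\label{eq:mono}
\int_U(v-u)_+\det H(v)\,dV\le\int_U(v-u)_+\det H(u)\,dV .
\end{equation}

(2) If $\chi\in C_0^\infty(U)$ and $c_\chi=\sum_{a,b}\sup|X_aX_b\chi|$, then
\begin{equation}\label{eq:lip}
\Big|\int_U\chi\big(\det H(v)-\det H(u)\big)dV\Big|\le c_\chi\sup_U|v-u|\int_U\det H(u+v+\rho)\,dV .
\end{equation}
\end{prop}

\begin{proof}
Adding $\varepsilon\rho$ and then mollifying in the Euclidean way, we can approximate $u$ and $v$ in $C^2(\overline U)$ by functions that are smooth and have $H>0$ near $\overline U$. The hypothesis of (1) holds for close approximations, and both inequalities pass to the limit. So assume that $u$ and $v$ are such functions. Put
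\[
w=v-u,\qquad B=\int_0^1\cof H(u+sw)\,ds .
\]
Then $B>0$, and $\sum_aX_aB^{ab}=0$ by \eqref{eq:div}. Thus \eqref{eq:jacobi} and \eqref{eq:L} give
\begin{equation}\label{eq:form}
\det H(v)-\det H(u)=\sum_{a,b}B^{ab}X_aX_bw=\sum_{a,b}X_a\big(B^{ab}X_bw\big).
\end{equation}
The formal adjoint of $X_a$ with respect to $dV$ is $-X_a$.

(1) The function $w_+|_U$ is Lipschitz and has compact support in $U$. Multiply \eqref{eq:form} by it and integrate by parts:
\[
\int_Uw_+\big(\det H(v)-\det H(u)\big)dV=-\int_{U\cap\{w>0\}}\sum_{a,b}B^{ab}X_aw\,X_bw\,dV\le0 .
\]

(2) Multiply \eqref{eq:form} by $\chi$ and integrate by parts twice. Since $B^{\mathbb R}$ is symmetric and divergence free,
\[
\int_U\chi\big(\det H(v)-\det H(u)\big)dV=\int_Uw\sum_{a,b}B^{ab}X_bX_a\chi\,dV .
\]
Finally, $H(u+sw)\le H(u+v)$ for $0\le s\le1$. So \eqref{eq:cof} and \eqref{eq:det} give $|B^{ab}|\le\det H(u+v+\rho)$.
\end{proof}

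\section{The quaternionic Monge-Amp\`ere measure on the Heisenberg group}

\begin{prop}\label{prop:CLN} {\rm (Chern-Levine-Nirenberg type estimate)}
Let $K\subset\Omega$ be compact, and let $L$ be a compact subset of the interior of $K$. There is a constant $c=c(K,L)$ such that every PSH function $u\in C^2(\Omega)$ satisfies
\[
\int_L\det H(u)\,dV\le c\,\sup_K|u|^n .
\]
\end{prop}

\begin{proof}
By homogeneity, it is enough to bound the integral when $|u|<1$ on $K$. Cover $L$ by finitely many Euclidean balls $D=\{|\xi-\xi_0|<r\}$ whose concentric doubles $U=\{|\xi-\xi_0|<2r\}$ lie in $K$. The function $\psi(\xi)=r^{-2}|\xi-\xi_0|^2-3$ is convex, hence PSH. We have $u<1=\psi$ on $\partial U$, $u-\psi\ge1$ on $D$, and $u-\psi\le4$ on $U$. By \eqref{eq:mono},
\[
\int_D\det H(u)\,dV\le\int_U(u-\psi)_+\det H(u)\,dV\le4\int_U\det H(\psi)\,dV ,
\]
and the right side does not depend on $u$.
\end{proof}

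\begin{proof}[Proof of Theorem \ref{thm:main}]
The limit $u$ is continuous, and it is PSH by Proposition \ref{prop:psh} (2). The $u_j$ are uniformly bounded on compact sets. By Proposition \ref{prop:CLN}, so are the masses of the nonnegative measures $\det H(u_j)\,dV$.

Let $\chi\in C_0^\infty(U)$ with $U\Subset\Omega$. Apply \eqref{eq:lip} to $u_j$ and $u_k$, and Proposition \ref{prop:CLN} to $u_j+u_k+\rho$. This gives
\[
\Big|\int\chi\det H(u_j)\,dV-\int\chi\det H(u_k)\,dV\Big|\le c\,\sup_U|u_j-u_k| ,
\]
with $c$ independent of $j$ and $k$. Hence $\int\chi\det H(u_j)\,dV$ converges. Because the masses on $\overline U$ are bounded, uniform approximation extends the convergence to all continuous $\chi$ with compact support in $U$. The limit is a positive linear functional, so it is given by a nonnegative Radon measure $\mu_u$ on $\Omega$. Two sequences converging to $u$ can be interlaced into a single one, so they give the same measure.
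\end{proof}

\begin{rem}
{\rm The estimate for several functions, \cite[Proposition 5.1]{W}, follows from Proposition \ref{prop:CLN}. Let $u_1,\dots,u_k$ be $C^2$ PSH functions with $|u_i|\le1$ on $K$. Then $\int_L\det H(s_0\rho+\sum_is_iu_i)\,dV$ is a polynomial of degree $n$ in $s$, bounded on $[0,1]^{k+1}$ by a constant depending only on $K$, $L$ and $k$. So its coefficients are bounded. Up to factorials, they are the integrals of the mixed discriminants.}
\end{rem}

Now let $u$ be any continuous PSH function on $\Omega$. Proposition \ref{prop:psh} (3) and Theorem \ref{thm:main} define $\mu_u$ on each open set $U\Subset\Omega$. These measures agree on overlaps, since they do not depend on the approximation. They therefore define $\mu_u$ on $\Omega$.

\begin{proof}[Proof of Theorem \ref{thm:min}]
Suppose that the conclusion fails. After adding a constant to $u$, we have $v<u$ on $\partial\Omega$ and $v>u$ at some point of $\Omega$. Both properties hold for $v+\varepsilon\rho$ in place of $v$ if $\varepsilon>0$ is small. Choose an open set $U\Subset\Omega$ containing the compact set $\{v+\varepsilon\rho\ge u\}$. Then $f=(v+\varepsilon\rho-u)_+$ is continuous, has compact support in $U$, and is not identically zero.

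Take smooth PSH functions $u_j\to u$ and $v_j\to v$, uniformly on a neighborhood of $\overline U$, and put $f_j=(v_j+\varepsilon\rho-u_j)_+$. For large $j$ we have $v_j+\varepsilon\rho<u_j$ on $\partial U$. By \eqref{eq:mono} and \eqref{eq:det},
\[
\int_Uf_j\big(\det H(v_j)+\varepsilon^n\big)dV\le\int_Uf_j\det H(u_j)\,dV .
\]
Here $f_j\to f$ uniformly on $\overline U$, and the masses on $\overline U$ are bounded. Letting $j\to\infty$ and using Theorem \ref{thm:main}, we get
\[
\int f\,d\mu_v+\varepsilon^n\int f\,dV\le\int f\,d\mu_u .
\]
Since $\int f\,dV>0$, this contradicts $\mu_u\le\mu_v$.
\end{proof}

\end{document}
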